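\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\seed}{\mathbf{s}}
\newcommand{\hs}{\widehat{\mathbf{s}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\w}{\underline{w}}
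\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cox}{\operatorname{Cox}}

\title[One cluster structure for all Bott--Samelson charts]{One cluster structure for all charts of a Kac--Moody Bott--Samelson variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any word of length $\ell$ and any symmetrisable Kac--Moody group, we show that the Cox ring of the Bott--Samelson variety is an upper cluster algebra, and that each of the $2^\ell$ Bott--Samelson charts is the non-vanishing locus of $\ell$ variables from one cluster. Setting these variables to $1$ gives a cluster structure on the chart compatible with the standard Poisson structure, and the transition function between any two charts becomes a cluster transformation. This strengthens a theorem of Cheah, which covers finite type and transitions out of the open cell. We also quantise all the charts at once, by Ore localisations of a single graded algebra.
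\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\subsection{Scientific context}

The open cells of Bott--Samelson varieties are a basic source of cluster algebras. For a reduced word the cell is a Schubert cell, and its cluster structure was constructed in symmetric type by Geiss--Leclerc--Schr\"oer \cite{GLS}. Shen and Weng \cite{SW} treated arbitrary words in all symmetrisable types, and Qin \cite{Qin} studied the corresponding quantum cluster algebras. Seeds for braid varieties \cite{CGG} and open Richardson varieties \cite{Men,BY} can be obtained from those of cells by mutation, freezing and deletion.

These varieties are all affine. For a projective variety, a natural ring to consider is the Cox ring. Francone \cite{Fr} showed under mild hypotheses that a cluster structure on an open subset lifts to an upper cluster subalgebra of the Cox ring. The two agree after a localisation, but the inclusion can be strict. Bott--Samelson varieties of finite type are also known to be of cluster type in the sense of birational geometry \cite{EFMS}. These results do not address the other affine charts.

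\subsection{Poisson compatibility}

Elek and Lu \cite{EL} computed the standard Poisson structure on a Bott--Samelson variety of finite type. On the open cell it is a symmetric Poisson CGL extension, so it has a compatible cluster structure by Goodearl--Yakimov \cite{GY23}. Lu and Matviichuk \cite{LM} constructed such a bracket on the cell for every symmetrisable Cartan matrix. In this theory the exchange matrix is recovered from the bracket by linear algebra, see \cite{GY23,LLM}. We use the same principle to identify exchange relations along long mutation sequences.

\subsection{Bott--Samelson charts}

The variety $Z_{\w}$ is covered by affine spaces $\cO^\gamma$, one for each subexpression $\gamma$ of $\w$, and $\cO^{\w}$ is the open cell. Write $\gamma^+$ for the word of supported letters and $m$ for the number of unsupported letters. In finite type, Cheah \cite{Ch} used weaves to construct a Poisson isomorphism $\cO^\gamma\cong\cO^{\gamma^+}\times\A^m$, and reports that Lu and Yakimov had found the same change of coordinates in unpublished work. This gives a Poisson-compatible cluster structure on each chart. Cheah also showed that the transition from $\cO^{\w}$ to $\cO^\gamma$ is rational quasi-cluster. The construction uses the longest element of the Weyl group, and the Kac--Moody case is stated as an expectation in \cite[\S5.2]{Ch}.

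We prove this expectation as part of a global statement. No frozen variables are inverted in it.

\begin{mainthm}
Let $G$ be a symmetrisable Kac--Moody group and $\w$ any word of length $\ell$. There is a seed $\hs$ with $2\ell$ variables and the following properties.
\begin{enumerate}
\item The Cox ring of $Z_{\w}$ is the upper cluster algebra $\cU(\hs)$.
\item For each $\gamma$, an explicit mutation sequence takes $\hs$ to a seed containing variables $F_1,\dots,F_\ell$ such that $\cO^\gamma=\{F_1\cdots F_\ell\neq0\}$. Setting them to $1$ gives a seed $\seed(\gamma)$, compatible with the standard Poisson structure, with
\[\cA(\seed(\gamma))=\cU(\seed(\gamma))=\C[\cO^\gamma].\]
\item There is a Poisson isomorphism of $\cO^\gamma$ with a log-canonical product $\cO^{\gamma^+}\times\A^m$. It identifies $\seed(\gamma)$ with $\seed(\gamma^+)$ together with $m$ isolated frozen variables.
\item The transition function between any two charts is a cluster transformation of $\hs$.
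\item For each $\gamma$, the quantum upper cluster algebra $\cU_q(\hs)$ has an Ore localisation at $F_1\cdots F_\ell$. Its degree zero part is a quantum cluster algebra and a flat quantisation of $\cO^\gamma$.
\end{enumerate}
\end{mainthm}

Even in finite type, (1), (4), (5) and the first assertion of (2) go beyond \cite{Ch}. The larger seed is needed for (4), because two adjacent charts may have no cluster torus in common (Example \ref{eg:A1}).

\subsection{Structure of the paper}

Sections \ref{sec:cluster} and \ref{sec:BS} fix notation and define the seed $\hs$. Section \ref{sec:first} compares a word with the word obtained by removing its first letter, and proves (1) in Theorem \ref{thm:cox}. Section \ref{sec:charts} iterates this comparison along a subexpression, and proves (2) and (3) in Proposition \ref{prop:section}, Proposition \ref{prop:product} and Theorem \ref{thm:charts}. Part (4) is Theorem \ref{thm:transition} and part (5) is Theorem \ref{thm:quantum}. The proofs use only standard facts about Kac--Moody groups and cluster algebras, and are independent of \cite{Ch}.

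\section{Background on cluster algebras}\label{sec:cluster}

\subsection{Seeds and gradings}

A \emph{seed} $\seed$ in a field $K$ consists of free generators $(x_v)_{v\in J}$ of $K$ over $\C$, a set $J_{\mathrm{uf}}\subseteq J$ of mutable vertices, and an integer matrix $E=(\ep_{vk})_{v\in J,\,k\in J_{\mathrm{uf}}}$ with skew-symmetrisable principal part. We record $E$ through the \emph{exchange ratios} $y_k=\prod_vx_v^{\ep_{vk}}$. Mutation at $k$ changes $E$ by the usual rule \cite{FZ1}, and replaces $x_k$ by the sum of the numerator and denominator of $y_k$, divided by $x_k$. The exchange ratios of any seed $\bt\sim\seed$ are rational functions of those of $\seed$ \cite[Proposition 3.9]{FZ4}.

Let $\cL(\seed)=\C[x_v:v\in J][x_k^{-1}:k\in J_{\mathrm{uf}}]$ and $\cU(\seed)=\bigcap_{\bt\sim\seed}\cL(\bt)$. Let $\cA(\seed)$ be the algebra generated by the variables of all $\bt\sim\seed$. The Laurent phenomenon says that $\cA(\seed)\subseteq\cU(\seed)$ \cite[Proposition 11.2]{FZ2}. The following fact is standard, see \cite[\S2.1]{Fr}.

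\begin{lem}\label{lem:val}
For a frozen vertex $v$, the order of vanishing $\operatorname{ord}_v$ along $x_v=0$ is the same in all seeds $\bt\sim\seed$. Hence, for a set $S$ of frozen variables, $\bigcap_{\bt}\cL(\bt)[S^{-1}]=\cU(\seed)[S^{-1}]$. An element of this ring lies in $\cU(\seed)$ if its orders along $S$ are non-negative.
\end{lem}
\begin{proof}
An exchange binomial is not divisible by $x_v$. So a mutated variable has order zero, and the mutation remains birational modulo $x_v$. This shows that the valuations of adjacent seeds agree, and the other statements follow.
\end{proof}

Suppose a torus $H$ acts on $K$, the variables of $\seed$ are homogeneous, and its exchange ratios are invariant. Then the same holds for all $\bt\sim\seed$.

\begin{defn}\label{defn:dehom}
Let $F_1,\dots,F_\ell$ be variables of $\bt$ whose degrees form a basis of the character lattice of $H$. For homogeneous $f\in K$, let $\bar f$ be the unique invariant product of $f$ with a Laurent monomial in the $F_j$. The \emph{dehomogenisation} $\bar\bt$ is the seed in $K^H$ obtained by deleting the vertices of the $F_j$ and replacing each remaining $x_v$ by $\bar x_v$.
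\end{defn}

The map $f\mapsto\bar f$ is multiplicative, is additive in each degree, and sends $F_j$ to $1$. So dehomogenisation preserves the exchange ratios at the remaining vertices and commutes with mutation there. Also $\cL(\bt)[F_1^{-1},\dots,F_\ell^{-1}]=\cL(\bar\bt)[F_1^{\pm1},\dots,F_\ell^{\pm1}]$.

\subsection{Compatible Poisson brackets}

Given a Poisson bracket on $K$, put $\Omega(f,g)=\{f,g\}/(fg)$. This is additive under products in each argument. A cluster is \emph{log-canonical} if all $\Omega(x_u,x_v)$ are constants. The bracket is \emph{compatible} with $\seed$ if the cluster of every $\bt\sim\seed$ is log-canonical.

\begin{lem}[{\cite[Theorem 1.4]{GSV}, \cite[Propositions 3.3, 3.4]{BZ}}]\label{lem:rigid}
Suppose that $(\Omega(x_u,x_v))$ is an invertible integer matrix, and that for some positive integers $d_k$,
\begin{equation}\label{eq:compat}
\Omega(x_v,y_k)=2d_k\delta_{vk}\qquad(v\in J,\ k\in J_{\mathrm{uf}}).
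\end{equation}
Then the principal part of $E$ is skew-symmetrisable, and the same hypotheses hold, with the same $d_k$, in every $\bt\sim\seed$.
\end{lem}

Invertibility persists because mutation changes the matrix by a unimodular congruence. It has a consequence that we use repeatedly: \emph{in every seed, $y_k$ is the only Laurent monomial in the cluster which satisfies \eqref{eq:compat}.}

\section{Bott--Samelson varieties and charts}\label{sec:BS}

\subsection{Notation and conventions}

Let $(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix with $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Fix positive integers $d_i$ such that $(\alpha_i,\alpha_j)=d_ia_{ij}$ is symmetric. This form on the root lattice is invariant under the Weyl group. Let $G$ be the simply connected minimal Kac--Moody group \cite{Ku}, with Borel subgroup $B=TU$, opposite unipotent subgroup $U^-$, minimal parabolics $P_i$, and pinning $\iota_i:SL_2\to G$. Put
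\[
B_i(z)=\iota_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
B_{-i}(z)=\iota_i\begin{pmatrix}1&0\\z&1\end{pmatrix},\qquad
\widetilde P_i=\iota_i(SL_2)\,U.
\]

Let $\eta_i$ be a highest weight vector of the $i$-th fundamental integrable module. Write $\Delta_i(g)$ and $\nabla_i(g)$ for the coefficients of $\eta_i$ and $f_i\eta_i$ in $g\eta_i$. We use three standard facts.
\begin{itemize}
\item[(M1)] Left multiplication by $U^-$ fixes $\Delta_i$. The group $\widetilde P_j$ fixes $\eta_i$ for $j\neq i$.
\item[(M2)] Left multiplication by $\iota_i(M)$ multiplies the column $(\Delta_i,\nabla_i)^T$ by $M$, and fixes $\Delta_j$ for $j\neq i$. This column identifies $\widetilde P_i/U$ with $\A^2\setminus\{0\}$.
\item[(M3)] The restriction $\nabla_i:U^-\to\C$ is a homomorphism, and $\nabla_i(B_{-j}(z))=\delta_{ij}z$. Its kernel is the unipotent radical of the parabolic opposite to $P_i$, so it is normalised by $\iota_i(SL_2)$.
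\end{itemize}

Fix a word $\w=(i_1,\dots,i_\ell)$. We call $i_j$ the \emph{level} of the position $j$, and write $j^+$ for the next position on that level, with $j^+=\infty$ if there is none. The Bott--Samelson variety
\[Z=Z_{\w}=P_{i_1}\times^B\cdots\times^BP_{i_\ell}/B\]
is an iterated $\mathbb P^1$-bundle. As in \cite{Ch}, a \emph{subexpression} is a sequence $\gamma$ with $\gamma_j=\pm i_j$, and $j$ is \emph{supported} if $\gamma_j>0$. The chart $\cO^\gamma\cong\A^\ell$ consists of the points $[B_{\gamma_1}(z_1),\dots,B_{\gamma_\ell}(z_\ell)]$. We put $s_i^+=s_i$ and $s_{-i}^+=1$.

\subsection{The Cox ring}

Define
\[\hZ=\widetilde P_{i_1}\times^U\cdots\times^U\widetilde P_{i_\ell}/U.\]
A point $[g_1,\dots,g_\ell]$ of $\hZ$ amounts to a point of $Z$ together with the non-zero vectors $v_j=g_1\cdots g_j\eta_{i_j}$. The lines $\C v_j$ form a line bundle which is pulled back from the $j$-th stage of the tower and has degree $-1$ on its fibres. These $\ell$ bundles are a basis of $\operatorname{Pic}Z$. So $\hZ\to Z$ is the universal torsor for the torus $H=\Gm^\ell$ which rescales the $v_j$, and
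\[R:=\C[\hZ]=\Cox(Z).\]
Let $K=\C(\hZ)$. Consider the regular functions
\[\varphi_j=\Delta_{i_j}(g_1\cdots g_j),\qquad\sigma_j=\nabla_{i_j}(g_j).\]

By (M1) and (M2), a point where no $\varphi_j$ vanishes has a unique representative
\begin{equation}\label{eq:lower}
g_j=\iota_{i_j}\begin{pmatrix}t_j&0\\\sigma_j&t_j^{-1}\end{pmatrix},\qquad\text{and then}\quad\varphi_j=\prod_{k\le j,\ i_k=i_j}t_k.
\end{equation}
This locus has coordinate ring $\C[\varphi_j^{\pm1},\sigma_j]$, and it is the preimage of $\cO^{-\w}$. Let $\zeta_j$ be the coordinates of $\cO^{-\w}$. Moving the torus factors in \eqref{eq:lower} to the right gives
\begin{equation}\label{eq:zeta}
\zeta_j=\sigma_jt_j^{-1}\prod_{k<j}t_k^{-a_{i_ki_j}}=\sigma_j\prod_k\varphi_k^{-c_{kj}},\qquad
c_{kj}=\begin{cases}1&j\in\{k,k^+\},\\a_{i_ki_j}&k<j<k^+,\\0&\text{otherwise}.\end{cases}
\end{equation}
On the cell this monomial relation appears in \cite[\S3.3]{Ch}. It shows that the $\sigma_j$ are $H$-homogeneous, and that their degrees form a basis of the character lattice. We also use a second torus action, on $\C(Z)=\C(\zeta_1,\dots,\zeta_\ell)$, for which $\zeta_j$ has \emph{weight} $\wt\zeta_j=\alpha_{i_j}$.

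\subsection{The standard Poisson structure and the initial seed}

The lower triangular subgroup of $\iota_{i_j}(SL_2)$ is a Poisson subgroup for the standard structure, with $\{t_j,\sigma_j\}=d_{i_j}t_j\sigma_j$. By \eqref{eq:zeta}, the product of these brackets pushes forward to
\begin{equation}\label{eq:std}
\Omega(\zeta_j,\zeta_k)=(\alpha_{i_j},\alpha_{i_k})\qquad(j<k).
\end{equation}
In finite type this is the standard Poisson structure on $Z$ \cite[Theorem 4.14]{EL}. In general we take \eqref{eq:std} as the definition of the \emph{standard Poisson structure}. Theorem \ref{thm:charts} will show that it is regular on all of $Z$.

We extend it to $K$, not by the product bracket, but by
\begin{equation}\label{eq:lift}
\Omega(\varphi_k,\varphi_j)=0,\qquad
\Omega(\varphi_k,\zeta_j)=\begin{cases}2d_{i_k}&j\le k\text{ and }i_j=i_k,\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{defn}
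The seed $\hs$ has variables $\varphi_1,\dots,\varphi_\ell,\sigma_1,\dots,\sigma_\ell$. The mutable variables are the $\varphi_k$ with $k^+<\infty$, and their exchange ratios are $y_k=\zeta_k/\zeta_{k^+}$.
\end{defn}

Dehomogenising at the $\sigma_j$ gives the standard seed $\seed_{\mathrm{st}}$ of the cell \cite{GLS,SW}. So $\hs$ is a monomial lift of the kind studied in \cite{Fr}. Its exchange ratios are $H$-invariant and have weight zero, so the same is true in every seed.

\begin{lem}\label{lem:initial}
The seed $\hs$ satisfies the hypotheses of Lemma \ref{lem:rigid}, with $d_k=d_{i_k}$.
\end{lem}
\begin{proof}
In the basis $(\zeta,\varphi)$, the matrix of $\Omega$ has a zero $(\varphi,\varphi)$-block and an invertible triangular $(\varphi,\zeta)$-block, so it is invertible. Equation \eqref{eq:lift} gives $\Omega(\varphi_j,y_k)=2d_{i_k}\delta_{jk}$, and \eqref{eq:std} gives
\[\Omega(\zeta_j,y_k)=(\alpha_{i_j},\alpha_{i_k})\bigl(\sgn(k-j)-\sgn(k^+-j)\bigr)=-2d_{i_k}c_{kj}.\]
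Hence $\Omega(\sigma_j,y_k)=-2d_{i_k}c_{kj}+2d_{i_k}c_{kj}=0$ by \eqref{eq:zeta}.
\end{proof}

\section{Removing the first letter}\label{sec:first}

Throughout this section $\w=(i,\w')$. Objects attached to $\w'$ carry a prime and are indexed by $2,\dots,\ell$. We put $\varphi_1'=1$. Let $r$ be the last position on level $i$, and write
\[d=d_i,\qquad n_j=a_{ii_j},\qquad S_j=\sum_{k\le j,\ i_k=i}\zeta_k.\]
For $j$ on level $i$, let $\theta_j=\nabla_i(g_1\cdots g_j)$. Then $\theta_1=\sigma_1$, and (M3) gives $\theta_j=\varphi_jS_j$.

\subsection{Two trivialisations}

Let $h_t\in H$ multiply all the $v_j$ on level $i$ by $t$. For $\epsilon=\pm i$, define
\[\kappa_\epsilon:\A^1\times\Gm\times\hZ'\to\hZ,\qquad
(z,t,[g_2,\dots,g_\ell])\mapsto h_t\cdot[B_\epsilon(z),g_2,\dots,g_\ell].\]
In each of the two cases we name four functions:
\[
\begin{array}{c|cccc}
&F&\xi&\tau&\chi\\\hline
\epsilon=-i&\varphi_1&\sigma_1&\zeta_1&1\\
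\epsilon=i&\sigma_1&\varphi_r&S_\ell&\varphi'_r
\end{array}
\]
The variety $\hZ$ is a bundle over $\widetilde P_i/U$ with fibre $\hZ'$. Under $\kappa_\epsilon$, the pair $(\varphi_1,\sigma_1)$ becomes $(t,tz)$ for $\epsilon=-i$ and $(tz,t)$ for $\epsilon=i$. So $\kappa_\epsilon$ is an isomorphism onto $\{F\neq0\}$, and $F=t$. We use it to regard $K'$ as a subfield of $K$. This embedding depends on $\epsilon$.

\begin{lem}\label{lem:formulas}
Let $j\ge2$. Then $\sigma_j=F^{n_j}\sigma_j'$, and $\varphi_j'=\varphi_j$ if $i_j\neq i$. If $\epsilon=-i$, then $\varphi_j'=\varphi_j/F$ on level $i$, and $\zeta_j'=\zeta_j$ for all $j\geq 2$. If $\epsilon=i$, then $\varphi_j'=\theta_j/F$ on level $i$, and
\begin{equation}\label{eq:zetaprime}
\zeta_j'=\begin{cases}\zeta_jS_j^{-n_j}&i_j\neq i,\\\zeta_j(S_{j-1}S_j)^{-1}&i_j=i.\end{cases}
\end{equation}
\end{lem}
\begin{proof}
With $h=\alpha_i^\vee(t)$, the element $h_t$ sends $[g_1,\dots,g_\ell]$ to $[g_1h,h^{-1}g_2h,\dots,h^{-1}g_\ell h]$. This gives the formula for $\sigma_j$. The formulas for $\varphi_j'$ follow from (M2), and on level $i$ they also hold for $j=1$. Now substitute into \eqref{eq:zeta}. The powers of $F$ cancel, since $\sum_{k:\,i_k=i}c_{kj}=n_j$.
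\end{proof}

Formulas like \eqref{eq:zetaprime} are familiar from geometric crystals \cite{BK}. We note two consequences. First, $\wt\zeta_j'=s_\epsilon^+\alpha_{i_j}$. Second,
\begin{equation}\label{eq:tau}
\tau=\xi/F\quad(\epsilon=-i),\qquad\tau=F\chi/\xi\quad(\epsilon=i).
\end{equation}

\begin{prop}\label{prop:poisson}
The embedding $K'\subset K$ is Poisson. For $j\ge2$ we have $\Omega(\tau,\zeta_j')=dn_j$. Moreover $\Omega(F,\zeta_j')$ equals $0$ if $\epsilon=-i$, and equals $-dn_j$ if $\epsilon=i$.
\end{prop}
\begin{proof}
For $\epsilon=-i$ this is immediate from Lemma \ref{lem:formulas}, because $\varphi_1$ commutes with all the generators except $\zeta_1$. Let $\epsilon=i$. By \eqref{eq:std}, a weight vector $f\in\C(\zeta_1,\dots,\zeta_j)$ satisfies
\begin{equation}\label{eq:later}
\Omega(f,\zeta_k)=(\wt f,\alpha_{i_k})\qquad(k>j).
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}\label{eq:zS}
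\Omega(\zeta_j',S_k)=-dn_j\qquad(k\ge j).
\end{equation}
Since $(s_i\alpha_{i_j},\alpha_i)=-dn_j$, equation \eqref{eq:later} reduces this to $k=j$. If $i_j\neq i$, then $S_j=S_{j-1}$ and $\Omega(\zeta_j',S_j)=\Omega(\zeta_j,S_{j-1})=-dn_j$. If $i_j=i$, then $\{S_{j-1},\zeta_j\}=2dS_{j-1}\zeta_j$, so
\[\Omega(\zeta_j',S_j)=\Omega(\zeta_j,S_j)-\Omega(S_{j-1},S_j)=-2d\frac{S_{j-1}}{S_j}-2d\frac{\zeta_j}{S_j}=-2d.\]
This proves \eqref{eq:zS}, and with it the formula for $\tau$. For $j<k$, equations \eqref{eq:zetaprime}, \eqref{eq:later} and \eqref{eq:zS} now give
\[\Omega(\zeta_j',\zeta_k')=(s_i\alpha_{i_j},\alpha_{i_k})+dn_jn_k=(\alpha_{i_j},\alpha_{i_k}).\]

\emph{Step 2.} Let $k$ be on level $i$. From $\theta_k=\varphi_kS_k$, \eqref{eq:lift} and \eqref{eq:later}, we get
\begin{equation}\label{eq:theta}
\Omega(\theta_k,\zeta_j)=dn_j\quad(j>k),\qquad\Omega(\theta_k,S_j)=2d\quad(j\ge k).
\end{equation}
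For $j>k$ this gives $\Omega(\theta_k,\zeta_j')=dn_j-2dn_j=-dn_j$. The case $k=1$ is the formula for $F$.

For $2\le j\le k$, the function $\zeta_j'$ has degree $\delta_{i,i_j}-n_j$ in the variables on level $i$. So $\Omega(\varphi_k,\zeta_j')=2d(\delta_{i,i_j}-n_j)$. Adding $\Omega(S_k,\zeta_j')=dn_j$ gives $\Omega(\theta_k,\zeta_j')=2d\delta_{i,i_j}-dn_j$. In both ranges of $j$, the function $\varphi_k'=\theta_k/\theta_1$ therefore has the bracket with $\zeta'_j$ required by \eqref{eq:lift}.

\emph{Step 3.} For $k<j$ on level $i$, we have
\[\Omega(\theta_k,\theta_j)=\Omega(\theta_k,\varphi_j)+\Omega(\theta_k,S_j)=-2d+2d=0.\]
Finally, a variable $\varphi_k=\varphi_k'$ off level $i$ commutes with all $S_j$ and all $\theta_j$. So the remaining relations in \eqref{eq:lift} hold as well.
\end{proof}

\subsection{Mutation along a level}

Let $\hs_{-i}=\hs$. Let $\hs_i$ be obtained from $\hs$ by mutating once at each position $k<r$ on level $i$, in increasing order. For the cell, this sequence goes back to \cite{GLS,SW}.

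\begin{lem}\label{lem:level}
In this sequence, the mutation at $k$ replaces $\varphi_k$ by $\theta_{k^+}$, with exchange relation
\begin{equation}\label{eq:exchange}
\varphi_k\theta_{k^+}=\theta_k\varphi_{k^+}+N_k,\qquad N_k=\sigma_{k^+}\prod_{j<k^+<j^+}\varphi_j^{-a_{i_ji}}.
\end{equation}
\end{lem}
\begin{proof}
By induction, the cluster just before this mutation consists of all $\sigma_j$, the $\varphi_j$ with $i_j\neq i$ or $j\ge k$, and the $\theta_j$ with $1<j\le k$. By \eqref{eq:zeta} we have $N_k=\varphi_k\varphi_{k^+}\zeta_{k^+}$. Hence
\[Y:=S_k/\zeta_{k^+}=\theta_k\varphi_{k^+}/N_k\]
is a Laurent monomial in this cluster.

We check \eqref{eq:compat} for $Y$. It commutes with each $\sigma_j$, being a polynomial in the exchange ratios of $\hs$. It commutes with the $\theta_j$ for $j\le k$ by \eqref{eq:theta}. By \eqref{eq:lift}, we have $\Omega(\varphi_j,Y)=2d\delta_{jk}$ whenever $i_j\neq i$ or $j\ge k$. So $Y$ is the exchange ratio at $k$, by Lemma \ref{lem:rigid}. The new variable is
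\[(\theta_k\varphi_{k^+}+N_k)/\varphi_k=\varphi_{k^+}(S_k+\zeta_{k^+})=\theta_{k^+}.\qedhere\]
\end{proof}

By Lemmas \ref{lem:formulas} and \ref{lem:level}, the cluster of $\hs_\epsilon$ consists of $F$, $\xi$, and the variables of $\hs'$ multiplied by powers of $F$. This identifies the vertices of $\hs'$ with vertices of $\hs_\epsilon$ on the same levels. Mutable vertices remain mutable, and frozen vertices other than that of $\chi$ remain frozen. The variable $\xi$ is frozen.

The next statement is a quasi-homomorphism property in the spirit of Fraser \cite{Fra}.

\begin{prop}\label{prop:transfer}
Let $\bt'$ be obtained from $\hs'$ by any sequence of mutations, and let $\bt$ be obtained from $\hs_\epsilon$ by the same sequence. Then the cluster of $\bt$ consists of $F$, $\xi$ and variables $x_v=F^{e_v}x_v'$, where $e_v\in\Z$ and $x_v'$ runs over the cluster of $\bt'$. The two seeds have the same exchange ratio at each mutable vertex of $\bt'$.
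\end{prop}
\begin{proof}
Suppose that the statement about the clusters holds for $\bt$ and $\bt'$, and let $k$ be mutable in $\bt'$. Then $y_k'$ is a Laurent monomial in the cluster of $\bt$. By Proposition \ref{prop:poisson}, $F$ and $\tau$ commute with all the ratios $\zeta_j'/\zeta_{j^+}'$, and hence with $y_k'$. So does $\chi$, which is either $1$ or a frozen variable of $\bt'$. By \eqref{eq:tau}, so does $\xi$. Since $K'\subset K$ is Poisson, we also have
\[\Omega(x_v,y_k')=\Omega(x_v',y_k')=2d_k\delta_{vk}.\]
Lemma \ref{lem:rigid} now gives $y_k=y_k'$. The two exchange binomials at $k$ therefore differ by a power of $F$. So the statement about the clusters passes to $\mu_k\bt$ and $\mu_k\bt'$, and we conclude by induction.
\end{proof}

\subsection{The cluster structure on the Cox ring}

\begin{thm}\label{thm:cox}
We have $\Cox(Z)=\cU(\hs)$. Moreover $\cA(\hs)[\sigma^{-1}]=\Cox(Z)[\sigma^{-1}]$, where $\sigma=\sigma_1\cdots\sigma_\ell$.
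\end{thm}
\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial.

For the seeds in Proposition \ref{prop:transfer}, we have $\cL(\bt)\subseteq\cL(\bt')[\chi^{-1}][F^{\pm1},\xi]$. The functions $F$ and $\xi$ are algebraically independent over $K'$. Intersecting over all $\bt'$, and using Lemma \ref{lem:val} and induction, we obtain
\[\cU(\hs)\subseteq R'[\chi^{-1}][F^{\pm1},\xi].\]
For $\epsilon=-i$, this says that elements of $\cU(\hs)$ are regular on $\{\varphi_1\neq0\}$. For $\epsilon=i$, it says that they are regular on $\{\sigma_1\neq0,\ \chi\neq0\}$. The complement of the union of these sets is $\kappa_i(\{0\}\times\Gm\times\{\chi=0\})$, which has codimension at least two. As $\hZ$ is smooth, $\cU(\hs)\subseteq R$.

Conversely, $\kappa_i$ shows that $R[\sigma^{-1}]$ is generated by $\varphi_1$, $\sigma_1^{\pm1}$ and $R'[(\sigma')^{-1}]$. The last ring is $\cA(\hs')[(\sigma')^{-1}]$ by induction, and it lies in $\cA(\hs)[\sigma^{-1}]$ by Proposition \ref{prop:transfer}. Thus
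\[R[\sigma^{-1}]=\cA(\hs)[\sigma^{-1}]=\cU(\hs)[\sigma^{-1}].\]
Finally, $R\subseteq\C[\varphi_j^{\pm1},\sigma_j]$ by \eqref{eq:lower}. So elements of $R$ have non-negative order along each $\sigma_j$, and Lemma \ref{lem:val} gives $R\subseteq\cU(\hs)$.
\end{proof}

The locus $\{\sigma\neq0\}$ is the preimage of the cell. Inverting $\sigma$ and taking $H$-invariants recovers the known equality \cite{SW,GY23}
\begin{equation}\label{eq:cell}
\cA(\seed_{\mathrm{st}})=\cU(\seed_{\mathrm{st}})=\C[\cO^{\w}].
\end{equation}

\section{Cluster structures on the charts}\label{sec:charts}

\subsection{The seed of a subexpression}

\begin{defn}
We define a seed $\hs(\gamma)\sim\hs$, with variables labelled $F_1,\xi_1,\dots,F_\ell,\xi_\ell$, by recursion on $\ell$. For $\gamma=(\epsilon,\gamma')$, let $\hs(\gamma)$ be the seed which corresponds to $\hs(\gamma')$ in Proposition \ref{prop:transfer}. Put $F_1=F$ and $\xi_1=\xi$. For $j\ge2$, let $F_j$ and $\xi_j$ be the variables corresponding to $F_j'$ and $\xi_j'$. We write $M(\gamma)$ for the resulting mutation sequence from $\hs$ to $\hs(\gamma)$.
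\end{defn}

\begin{rem}
Explicitly, read $\gamma$ from left to right. At an unsupported letter, discard the first remaining vertex of its level. At a supported letter, mutate at all remaining vertices of its level but the last, in order, and discard the last. This is M\'enard's sequence \cite{Men,BY}, whose relevance to the charts was found in \cite[\S5.3]{Ch}.
\end{rem}

The map $z\mapsto[B_{\gamma_1}(z_1),\dots,B_{\gamma_\ell}(z_\ell)]\in\hZ$ is a section of the torsor over $\cO^\gamma$. For supported $a$, put
\[\psi_a=\Delta_{i_a}\bigl(B_{\gamma_a}(z_a)\cdots B_{\gamma_\ell}(z_\ell)\bigr).\]

\begin{prop}\label{prop:section}
The locus $\{F_1\cdots F_\ell\neq0\}$ is the preimage of $\cO^\gamma$, and $\{F_1=\dots=F_\ell=1\}$ is the image of this section. The degrees of the $F_j$ form a basis of the character lattice of $H$.

The dehomogenisation $\seed(\gamma)$ of $\hs(\gamma)$ at the $F_j$ has variables $\bar\xi_j=z_j$ for unsupported $j$, and $\bar\xi_a=\psi_a$ for supported $a$. The frozen ones are these $z_j$, and the $\psi_a$ for which $a$ is the first supported position on its level.
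\end{prop}
\begin{proof}
The locus $\{F_1\neq0\}$ is $\A^1\times\Gm\times\hZ'$. On it $F_1=t$, and $F_j$ is $F_j'$ times a power of $t$. So the first sentence follows by induction. Each $H$-orbit over $\cO^\gamma$ then contains exactly one point where all $F_j=1$. Hence the homomorphism $H\to\Gm^\ell$ given by the degrees is bijective, and $\bar f$ is the restriction of $f$ to the section.

The function $\xi_1$ restricts to $z_1$ or $\psi_1$, by its definition and (M1). For $j\ge2$ we have $\bar\xi_j=\bar\xi_j'$, which gives the variables by induction.

The frozen variables of $\hs(\gamma)$ are those of $\hs$, namely the $\sigma_j$ and the last $\varphi_k$ on each level. The function $\sigma_j$ restricts to $1$ if $j$ is supported, and to $z_j$ otherwise. By (M1) and (M2), the last $\varphi_k$ on a level restricts to $\psi_a$ for the first supported $a$ on that level, or to $1$ if there is none. Since the $\bar\xi_j$ are distinct and non-constant, this identifies the frozen ones.
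\end{proof}

If $\xi_a$ is mutable, its vertex lies on level $i_a$. The exchange ratios of $\seed(\gamma)$ commute with the $F_j$, so
\begin{equation}\label{eq:chartcompat}
\Omega(\bar\xi_j,y_a)=2d_{i_a}\delta_{ja}.
\end{equation}
When all letters are supported, $F_j=\sigma_j$, and $\seed(\w)$ is mutation equivalent to $\seed_{\mathrm{st}}$.

\begin{eg}
Let $\gamma=(1,2,-1)$, with $n=-a_{21}$ arbitrary. The sequence $M(\gamma)$ is the single mutation
\[\varphi_1\theta_3=\sigma_1\varphi_3+\sigma_3\varphi_2^{\,n},\]
and $(F_1,F_2,F_3)=(\sigma_1,\sigma_2,\theta_3)$. Setting these to $1$ gives $\psi_1=z_1-z_2^nz_3$. For $n=1$ this is the coordinate change attached to a frayed hexavalent vertex in \cite{Ch}.
\end{eg}

\subsection{Reduction to the supported subword}

Let $u\in U^-$ and $c=\nabla_i(u)$. By (M3) we have $u=B_{-i}(c)u_0$ with $u_0$ in the kernel of $\nabla_i$. Since $B_i(z)B_{-i}(c)=B_i(z-c)$, it follows that
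\[B_i(z)\,u\in U^-B_i(z-c).\]
This is the matrix form of moving a frayed strand to the left \cite[\S4]{Ch}, and it needs no longest element. By descending induction on $j$, starting from $\nu_{\ell+1}=1$, we obtain $\nu_j\in U^-$ with
\begin{equation}\label{eq:rho}
B_{\gamma_j}(z_j)\cdots B_{\gamma_\ell}(z_\ell)=\nu_j\prod_{a\ge j,\ \gamma_a>0}B_{\gamma_a}(\tilde z_a),\qquad\tilde z_a=z_a-\nabla_{i_a}(\nu_{a+1}).
\end{equation}
Inductively, $\nu_{a+1}$ is a product of elements $B_{\pm i}(\cdot)^{\pm1}$ whose arguments are polynomials in $z_{a+1},\dots,z_\ell$. By integrability, $\nabla_{i_a}(\nu_{a+1})$ is such a polynomial too.

The $\tilde z_a$ thus define a morphism $\rho:\cO^\gamma\to\cO^{\gamma^+}$. Together with the unsupported $z_j$, they define an isomorphism
\begin{equation}\label{eq:product}
\cO^\gamma\cong\cO^{\gamma^+}\times\A^m.
\end{equation}
We index the letters of $\gamma^+$ by the supported positions, and mark objects attached to $\gamma^+$ with a superscript $+$. By \eqref{eq:rho} and (M1), we have $\psi_a=\rho^*\psi_a^+$. Put
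\[\beta_j=s^+_{\gamma_1}\cdots s^+_{\gamma_{j-1}}\alpha_{i_j}.\]

\begin{prop}\label{prop:product}
The map $\rho$ is Poisson and preserves weights. For unsupported $j<k$, and for unsupported $j$ and any supported $a$, we have respectively
\[\{z_j,z_k\}=(\beta_j,\beta_k)z_jz_k,\qquad\{z_j,\tilde z_a\}=-(\beta_j,\beta_a)z_j\tilde z_a.\]
So \eqref{eq:product} is a Poisson isomorphism onto a log-canonical product.
\end{prop}
\begin{proof}
Define $\tau_j\in\C(Z)$ recursively by $\tau_1=\tau$ and $\tau_j=\tau_j'$ for $j\ge2$. Restrict \eqref{eq:tau} to the section. This gives $\tau_j=z_j$ for unsupported $j$. For supported $a$ it gives $\tau_a=\psi_b/\psi_a$, where $b$ is the next supported position on the same level, and $\psi_b=1$ if there is none. So the $\tau_j$ and the $\bar\xi_j$ generate the same group of Laurent monomials, and $\tau_a=\rho^*\tau_a^+$.

Let $f\in\C(Z')$ be a weight vector, of weight $\wt'f$ on $Z'$. Then $\wt f=s_\epsilon^+\wt'f$, and Proposition \ref{prop:poisson} gives
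\[\Omega(\tau_1,f)=(\alpha_i,\wt'f)=(s_\epsilon^+\alpha_i,\wt f).\]
Since $K'\subset K$ is Poisson and the form is Weyl invariant, induction on $\ell$ yields
\begin{equation}\label{eq:tautau}
\wt\tau_j=\beta_j,\qquad\Omega(\tau_j,\tau_k)=-\sgn(\gamma_j)\,(\beta_j,\beta_k)\quad(j<k).
\end{equation}
For supported positions, these data are the same for $\gamma$ and for $\gamma^+$. As the $\tau_a^+$ generate $\C(\cO^{\gamma^+})$, the map $\rho$ is Poisson and preserves weights.

Equation \eqref{eq:tautau} also gives the bracket $\{z_j,z_k\}$. For unsupported $j$ and supported $a$, it gives $\Omega(z_j,\tau_a)=(\beta_j,\beta_a)$ both when $a>j$ and when $a<j$. Therefore
\begin{equation}\label{eq:torusflow}
\Omega(z_j,\rho^*f)=(\beta_j,\wt f)
\end{equation}
for every weight vector $f\in\C(\cO^{\gamma^+})$. The first coordinate of a cell is $\varphi_1/\sigma_1=1/\zeta_1$. By the same induction on weights, the $a$-th coordinate of $\cO^{\gamma^+}$ has weight $-\beta_a$. This gives the last formula.
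\end{proof}

\begin{thm}\label{thm:charts}
The seed $\seed(\gamma)$ is the union of $\rho^*\seed(\gamma^+)$ and the isolated frozen variables $z_j$ with $j$ unsupported. We have
\[\cA(\seed(\gamma))=\cU(\seed(\gamma))=\C[\cO^\gamma].\]
The standard Poisson structure is compatible with $\seed(\gamma)$, and is regular on $Z$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:section}, the two seeds have the same variables and the same mutable vertices. Let $a$ be mutable, and put $y=y_a/\rho^*y_a^+$. This is a Laurent monomial $\prod_j\tau_j^{c_j}$ of weight zero. It commutes with every $\psi_b$, by \eqref{eq:chartcompat} and because $\rho$ is Poisson. It commutes with the unsupported $z_j$, by \eqref{eq:chartcompat} and \eqref{eq:torusflow}. So it commutes with all the $\tau_j$.

Suppose $y\neq1$, and let $j$ be minimal with $c_j\neq0$. Then $\sum_{k>j}c_k\beta_k=-c_j\beta_j$, and \eqref{eq:tautau} gives
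\[0=\Omega(\tau_j,y)=\sgn(\gamma_j)\,c_j\,(\beta_j,\beta_j).\]
This is impossible, since $(\beta_j,\beta_j)=2d_{i_j}$. Hence the exchange ratios agree, and the seeds are equal.

The equalities of algebras now follow from \eqref{eq:product} and from \eqref{eq:cell} for the word $\gamma^+$. Every cluster of $\seed(\gamma)$ consists of Laurent monomials in a cluster of $\hs$, so it is log-canonical by Lemmas \ref{lem:rigid} and \ref{lem:initial}. In particular, $\C[\cO^\gamma]=\bigcap_{\bt\sim\seed(\gamma)}\cL(\bt)$ is closed under the bracket. As the charts cover $Z$, the bracket is regular.
\end{proof}

\subsection{Compatibility with transition functions}

We write $F_j^\gamma$ when the subexpression needs to be specified.

\begin{thm}\label{thm:transition}
For any two subexpressions $\gamma$ and $\delta$ of $\w$, we have
\[\hs(\delta)=M(\delta)\circ M(\gamma)^{-1}\bigl(\hs(\gamma)\bigr).\]
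The transition function $\cO^\gamma\dashrightarrow\cO^\delta$ is the following cluster transformation. Take the cluster of $\seed(\gamma)$, place the value $1$ at the vertices of the $F_j^\gamma$, apply this mutation sequence, and dehomogenise at the $F_j^\delta$. The result is the cluster of $\seed(\delta)$.
\end{thm}
\begin{proof}
Both seeds are obtained from $\hs$, which gives the first statement. A non-zero homogeneous function does not vanish identically on the section over $\cO^\gamma$. So all the exchange relations may be restricted to this section, where the cluster of $\hs(\gamma)$ takes the stated values by Proposition \ref{prop:section}. The variables of $\seed(\delta)$ are $H$-invariant, so restricting them to the section expresses them in the coordinates of $\cO^\gamma$.
\end{proof}

The case of the open cell gives the Kac--Moody form of the transition theorem of \cite{Ch}.

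\begin{cor}
The transition function $\cO^{\w}\dashrightarrow\cO^\gamma$ is rational quasi-cluster in the sense of \cite[Definition 4.1]{BY}. That is, there is a seed $\bt\sim\seed_{\mathrm{st}}$ and a set $S$ of its variables with the following properties. Each $\psi_a$ is a variable of $\bt$ outside $S$ times a Laurent monomial in $S$. Each unsupported $z_j$ is a Laurent monomial in $S$. The exchange ratios of $\seed(\gamma)$ are those of $\bt$ at the corresponding vertices.
\end{cor}
\begin{proof}
We have $F_j=\sigma_j$ for supported $j$, and $\xi_j=\sigma_j$ for unsupported $j$. Let $\bt$ be the dehomogenisation of $\hs(\gamma)$ at the $\sigma_j$, and let $S$ come from the $F_j$ with $j$ unsupported. All three properties follow from Definition \ref{defn:dehom}.
\end{proof}

\begin{cor}
The set of points of $\cO^\gamma$ at which the cluster of $\seed(\gamma)$ is positive does not depend on $\gamma$. It is $\{\zeta_1>0,\dots,\zeta_\ell>0\}\subset\cO^{-\w}$.
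\end{cor}
\begin{proof}
By the exchange relations, the subset of $\hZ$ on which a cluster is positive is the same for all seeds $\bt\sim\hs$. The two sets in question are its image in $Z$, computed in $\hs(\gamma)$ and in $\hs$.
\end{proof}

\begin{eg}\label{eg:A1}
Let $G=SL_2$ and $\w=(1,1,1)$, so that $\hZ$ consists of triples of non-zero vectors $v_1,v_2,v_3\in\C^2$. Put $v_0=\eta_1$ and $p_{ab}=\det(v_a,v_b)$, so that $\sigma_j=p_{j-1,j}$. For the adjacent subexpressions $\gamma=(1,-1,-1)$ and $\delta=(1,1,-1)$, we find
\[F^\gamma=(p_{01},p_{02},p_{03}),\qquad F^\delta=(p_{01},p_{12},p_{13}).\]
The seed $\seed(\gamma)$ has no mutable vertices, and its variables are $z_1-z_2-z_3$, $z_2$ and $z_3$. Since $p_{13}$ restricts to $z_2+z_3$, the only cluster torus of $\cO^\gamma$ is not contained in $\cO^\delta$. Nevertheless, $\hs(\gamma)$ and $\hs(\delta)$ differ by the single mutation
\[p_{02}p_{13}=p_{01}p_{23}+p_{12}p_{03}.\]
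It takes place at a vertex which is deleted in both charts.
\end{eg}

\section{Quantisation}\label{sec:quantum}

Let $\Bbbk=\C[q^{\pm1/2}]$. By \eqref{eq:compat} and \eqref{eq:chartcompat}, the matrices $\Omega$ and $E$ of our seeds form compatible pairs in the sense of \cite{BZ}, up to replacing $q$ by $q^{-1}$. So each seed has a quantum version, with
\[X_uX_v=q^{\Omega(x_u,x_v)}X_vX_u,\]
and quantum mutation changes $\Omega$ and $E$ exactly as classical mutation does. Define the $\Bbbk$-algebras $\cL_q$, $\cA_q$ and $\cU_q$ as before. The proof of Lemma \ref{lem:val} applies without change, and $\cA_q\subseteq\cU_q$ by \cite[Corollary 5.2]{BZ} and \cite[Theorem 2.15]{GY17}.

We dehomogenise quantum seeds using bar-invariant monomials. This still commutes with mutation, because $F_j$ has the same commutation factor with the two terms of an exchange relation at any other vertex. We keep the same letters for the quantum variables.

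The following result for the cell is due to Qin \cite{Qin}. We include a short proof for our quantisation.

\begin{lem}\label{lem:pbw}
There are quantum cluster variables $Z_1,\dots,Z_\ell$, specialising to the coordinates of $\cO^{\w}$, such that the monomials $Z_\ell^{b_\ell}\cdots Z_1^{b_1}$ form a $\Bbbk$-basis of $\cU_q(\seed_{\mathrm{st}})$. In particular $\cA_q(\seed_{\mathrm{st}})=\cU_q(\seed_{\mathrm{st}})$.
\end{lem}
\begin{proof}
Take $\epsilon=i$ in Proposition \ref{prop:transfer} and dehomogenise at the $\sigma_j$. Every seed of $\cO^{\w'}$ is then obtained from a seed of $\cO^{\w}$ by removing $\xi$ and freezing $\chi$, without changing the other brackets or exchange relations. So the skew field $\cF'$ for $\w'$ embeds in the one for $\w$. By induction, $\cU_q'=\cA_q'\subseteq\cA_q$. As in the proof of Theorem \ref{thm:cox}, each non-zero $f\in\cU_q$ has a unique expansion
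\[f=\sum_{b=0}^nf_b\,\xi^b,\qquad f_b\in\cU_q'[\chi^{-1}],\quad f_n\neq0.\]

Let $Z_1=\varphi_1$. If $r=1$, then $\chi=1$ and $Z_1=\xi$, so $\cU_q=\bigoplus_n\cU_q'Z_1^n$. Suppose $r>1$. In \eqref{eq:exchange}, the elements $\theta_k$, $\theta_{k^+}$ and $N_k$ now lie in $\cF'$, with $\theta_1=1$ and $\theta_r=\chi$. Solving these relations for $\varphi_k$, from the last to the first, gives
\begin{equation}\label{eq:leading}
Z_1\in q^{\Z/2}\chi^{-1}\xi+\cF'.
\end{equation}

The exchange binomial of $\hs_i$ at $\chi$ is the right side of the last relation \eqref{eq:exchange}, so it has degree one in $\xi$. Compare the expansions of $f$ in the dehomogenisation of $\hs_i$ and in its mutation at $\chi$. For $p>0$, the coefficient of $\chi^{-p}$ is a product of $p$ binomials of degree one in $\xi$ and a polynomial in $\xi$. So it vanishes if $p>n$. By Lemma \ref{lem:val}, we conclude that $f_n\chi^n\in\cU_q'$.

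By \eqref{eq:leading}, subtracting from $f$ a suitable $q^{1/2}$-power multiple of $f_n\chi^nZ_1^n$ lowers $n$. Thus $\cU_q=\sum_n\cU_q'Z_1^n$, and the sum is direct by the degree in $\xi$. The lemma follows by induction on $\ell$.
\end{proof}

The next theorem realises all the quantum charts inside one skew field. The localisation argument follows the pattern used by Muller \cite{Mu} for freezing quantum seeds.

\begin{thm}\label{thm:quantum}
Let $R_q=\cU_q(\hs)$, graded by $\operatorname{Pic}Z$. For every $\gamma$, the powers of $F_\gamma=F_1^\gamma\cdots F_\ell^\gamma$ form a left and right Ore set in $R_q$, and
\[\bigl(R_q[F_\gamma^{-1}]\bigr)_0=\cA_q(\seed(\gamma))=\cU_q(\seed(\gamma)).\]
This algebra is free over $\Bbbk$, with a basis of ordered monomials in $\ell$ cluster variables. Its semiclassical limit at $q^{1/2}=1$ is $\C[\cO^\gamma]$ with the standard Poisson structure.
\end{thm}
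\begin{proof}
By Proposition \ref{prop:product} and Theorem \ref{thm:charts}, the quantum seed $\seed(\gamma)$ is the quantum seed $\seed(\gamma^+)$ with $m$ isolated frozen variables added. So $\cU_q(\seed(\gamma))$ is a free $\cU_q(\seed(\gamma^+))$-module on the ordered monomials in these variables. Lemma \ref{lem:pbw} then gives the basis and the equality $\cA_q(\seed(\gamma))=\cU_q(\seed(\gamma))$. The basis specialises to the monomials in the coordinates of \eqref{eq:product}, so the limit algebra is $\C[\cO^\gamma]$. The limit bracket agrees with the standard one on a cluster, and hence everywhere.

Let $\bt$ run over the seeds reached from $\hs(\gamma)$ without mutating at the $F_j$, and put
\[D=\bigcap_{\bt}\cL_q(\bt)[F_\gamma^{-1}]=\bigoplus_{b\in\Z^\ell}\cU_q(\seed(\gamma))\,F_1^{b_1}\cdots F_\ell^{b_\ell}.\]
Then $R_q\subseteq D$. Since $\cU_q(\seed(\gamma))=\cA_q(\seed(\gamma))$, the algebra $D$ is generated by $F_\gamma^{-1}$ and the variables of the seeds $\bt$. These variables lie in $R_q$ and $q$-commute with $F_\gamma$. So every element of $D$ can be written both as $F_\gamma^{-N}f$ and as $gF_\gamma^{-N}$, with $f,g\in R_q$. This says that $D$ is the left and right Ore localisation of $R_q$ at $F_\gamma$. Its degree zero part is $\cU_q(\seed(\gamma))$.
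\end{proof}

\begin{rem}
The same argument shows that $\cA(\hs)[F_\gamma^{-1}]=\Cox(Z)[F_\gamma^{-1}]$ for every $\gamma$. We have not determined whether $\cA(\hs)=\Cox(Z)$ before localisation, nor whether the specialisation $R_q\to\Cox(Z)$ is surjective in every degree.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BY} H. Bao and J. Y. Ye, \emph{Upper cluster structure on Kac--Moody Richardson varieties}, arXiv:2506.10382.
\bibitem{BK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals}, Geom. Funct. Anal., Special Volume (2000), Part I.
\bibitem{BZ} A. Berenstein and A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem{CGG} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. 38 (2025).
\bibitem{Ch} J. Cheah, \emph{Frayed Demazure weaves for Poisson-compatible cluster structures on Bott--Samelson charts}, arXiv:2606.05823.
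\bibitem{EL} B. Elek and J.-H. Lu, \emph{Bott--Samelson varieties and Poisson Ore extensions}, Int. Math. Res. Not. (2021).
\bibitem{EFMS} J. Enwright, L. Francone, J. Moraga and H. Spink, \emph{Fano compactifications of mutation algebras}, arXiv:2512.21839.
\bibitem{FZ1} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).
\bibitem{FZ2} S. Fomin and A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).
\bibitem{FZ4} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).
\bibitem{Fr} L. Francone, \emph{Cluster structures on Cox rings}, arXiv:2412.04173.
\bibitem{Fra} C. Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. 81 (2016).
\bibitem{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011).
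\bibitem{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Mosc. Math. J. 3 (2003).
\bibitem{GY17} K. Goodearl and M. Yakimov, \emph{Quantum cluster algebra structures on quantum nilpotent algebras}, Mem. Amer. Math. Soc. 247 (2017).
\bibitem{GY23} K. Goodearl and M. Yakimov, \emph{Cluster algebra structures on Poisson nilpotent algebras}, Mem. Amer. Math. Soc. 290 (2023).
\bibitem{Ku} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. 204, Birkh\"auser, 2002.
\bibitem{LLM} Z. Liu, J.-H. Lu and Y. Mi, \emph{Mutation matrices from Poisson CGL extensions}, arXiv:2607.07028.
\bibitem{LM} J.-H. Lu and M. Matviichuk, \emph{Deformations of $T$-log-symplectic log-canonical Poisson structures and symmetric Poisson CGL extensions}, preprint.
\bibitem{Men} E. M\'enard, \emph{Cluster algebras associated with open Richardson varieties: an algorithm to compute initial seeds}, arXiv:2201.10292.
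\bibitem{Mu} G. Muller, \emph{Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).
\bibitem{Qin} F. Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, arXiv:2407.02480.
\bibitem{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).
\end{thebibliography}

\end{document}
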